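\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Me}{M^{\rm e}}
\newcommand{\two}{\mathbf 2}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SWf}{\mathcal{SW}^{\rm fr}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Spaces of ergodic measures of Kazhdan groups]
{Spaces of ergodic measures of Kazhdan groups and the Glasner--Weiss dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shift-invariant measures on $\{0,1\}^\Gamma$ form the Poulsen simplex if
the group $\Gamma$ does not have property (T), and a Bauer simplex if it does.
We show that the second alternative comprises continuum many different simplices.
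For a Kazhdan group with infinitely many finite quotients, we show that the space
of ergodic measures is contractible but not locally connected. Among infinite
residually finite groups this characterizes property (T). We also show that the
dichotomy fails for stable weak equivalence classes of free actions: for the
product of two free groups of rank two, these form a simplex that is neither
Poulsen nor Bauer. This answers a problem of Burton and Kechris. A main
ingredient is an infinite family of periodic expander codewords separated from
one another by a uniform barrier.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in ergodic theory is to describe the set of all stationary
processes indexed by a given group. The objects involved are: a countably
infinite group $\Gamma$; a compact metrizable space $K$ with at least two points;
the space $M(\Gamma,K)$ of shift-invariant Borel probability measures on
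$K^\Gamma$ with the weak* topology; and the subspace $\Me(\Gamma,K)$ of ergodic
measures. The space $M(\Gamma,K)$ is a metrizable Choquet simplex, and
$\Me(\Gamma,K)$ is its set of extreme points. A non-trivial metrizable simplex is
called {\it Poulsen} if its extreme points are dense, and {\it Bauer} if they form
a closed set. We write $\two=\{0,1\}$.

Sigmund \cite{Sig77} proved that $\Me(\mathbb Z,\two)$ is path connected.
Lindenstrauss, Olsen and Sternfeld \cite{LOS78} proved that the Poulsen simplex
is unique up to affine homeomorphism, and that its extreme points form a space
homeomorphic to $\ell^2$. For general groups, Glasner and Weiss \cite{GW97}
established the following dichotomy:
\begin{itemize}
\item[(I)] if $\Gamma$ does not have Kazhdan's property (T), then
$M(\Gamma,\two)$ is the Poulsen simplex;
\item[(II)] if $\Gamma$ has property (T), then $M(\Gamma,\two)$ is a Bauer
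simplex.
\end{itemize}
Recent extensions can be found in \cite{Iba26,Slu26}.

Statement (I) determines $M(\Gamma,\two)$ completely. Statement (II) does not,
since every non-empty compact metrizable space is the set of extreme points of
some Bauer simplex. This leaves the question of whether all infinite Kazhdan
groups give the same simplex, and in particular whether $\Me(\Gamma,\two)$ is the
Hilbert cube, the compact counterpart of $\ell^2$. We know neither an earlier
treatment of this question nor a formulation of it in print. A second question,
posed by Burton and Kechris \cite[Problem~10.32]{BK20}, is whether (I) remains
true for weak equivalence classes of free actions. We answer both questions in
the negative.

\subsection{Ergodic measures of Kazhdan groups}\label{intro-1}
We say $\Gamma$ has {\it infinitely many finite quotients} if it has infinitely
many normal subgroups of finite index. Every infinite residually finite group has
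this property, and hence so does every infinite linear Kazhdan group, such as
${\rm SL}_n(\mathbb Z)$ for $n\geq3$. For a non-atomic standard probability space
$(X,\mu)$, let ${\rm ERG}(\Gamma,X,\mu)$ denote the space of ergodic measure
preserving actions of $\Gamma$ with the weak topology \cite{Kec10}.

\begin{thmA}
Let $\Gamma$ be a Kazhdan group with infinitely many finite quotients.
\begin{itemize}
\item[(a)] For every compact metrizable space $K$ with at least two points,
$\Me(\Gamma,K)$ is contractible and is not locally connected.
\item[(b)] Neither ${\rm ERG}(\Gamma,X,\mu)$ nor its subspace of free ergodic
actions is locally connected.
\end{itemize}
\end{thmA}

Combining Theorem~A(a) with (I) and \cite{LOS78}, we see that {\it a countably
infinite residually finite group $\Gamma$ has property (T) if and only if
$\Me(\Gamma,\two)$ is not locally connected}. We do not know whether Theorem~A
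extends to infinite Kazhdan groups with only finitely many finite quotients.

The next result shows that the simplex in (II) depends on the group.

\begin{thmB}\
\begin{itemize}
\item[(a)] For every compact metrizable abelian group $G$ there exists an
infinite Kazhdan group $\Gamma$ such that $\Me(\Gamma,\two)$ contains a
homeomorphic copy of $G$ as a neighborhood retract.
\item[(b)] There exist continuum many Kazhdan groups $\Gamma$ for which the
spaces $\Me(\Gamma,\two)$ are pairwise non-homeomorphic. The corresponding Bauer
simplices $M(\Gamma,\two)$ are pairwise not affinely homeomorphic.
\end{itemize}
\end{thmB}

To prove Theorem~A we must separate measures whose statistics agree closely on
very large windows, and the barrier between them must not become lower as the
windows grow. We use the expander codes of Tanner \cite{Tan81} and of Sipser and
Spielman \cite{SS96}. By property (T), one system of parity checks defines an
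expander code on all ergodic actions of $\Gamma$ at once. The proof rests on two
facts:
\begin{itemize}
\item[(1)] {\it an ergodic process that violates few checks is either very close
to a given periodic codeword or far from it, in Ornstein's $\bar d$-distance};
\item[(2)] {\it the $\bar d$-distance to a periodic orbit is a weak* continuous
function on the space of ergodic measures}.
\end{itemize}
Hence a connected set of ergodic measures that joins two periodic codewords
contains a measure violating a definite proportion of the checks. A dimension
count on finite quotients produces infinitely many periodic codewords.

Fact (1) is a measurable version of the usual distance estimate for expander
codes. Fact (2) is related to the rigidity of finite actions under weak
containment found by Ab\'ert and Elek \cite{AE12}. Parity checks have been used
in ergodic theory by Austin, Bowen and Shriver \cite{ABS} to disconnect the
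spaces of finite models of a single measure. Here we disconnect sets of measures.

For Theorem~B we replace the code by a condition on squares spanned by two
commuting Kazhdan subgroups, similar to the direct sum test of Dinur and Golubev
\cite{DG19}. A process that nearly satisfies this condition determines a
character of a central subgroup, and this character provides the retraction.

\subsection{Simplices of weak equivalence classes}\label{intro-2}
Let $\mathcal C$ denote the Cantor set. For a measure preserving action $a$ of
$\Gamma$, let $\SW(a)$ be the closed convex hull of the set of measures in
$M(\Gamma,\mathcal C)$ that are factors of $a$. This set is the {\it stable weak
equivalence class} of $a$. Put
\[\SWf(\Gamma)=\{\SW(a)\colon a\text{ is a free action of }\Gamma\}.\]
We give this space the Hausdorff topology and the convex structure
\[t\,\SW(a)+(1-t)\SW(b)=\SW(ta\oplus(1-t)b),\]
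where $ta\oplus(1-t)b$ is the disjoint union with weights $t$ and $1-t$.

Bowen and Tucker-Drob \cite{BT} proved that $\SWf(\Gamma)$ is a Choquet simplex,
and that it is Bauer if $\Gamma$ has property (T). It is a single point if
$\Gamma$ is amenable. Burton \cite{Bur} proved that it is the Poulsen simplex if
$\Gamma$ is a non-abelian free group. Burton and Kechris
\cite[Problem~10.32]{BK20} asked whether it is the Poulsen simplex whenever
$\Gamma$ does not have property (T); only the non-amenable case is at issue. Let
$F_r$ denote the free group of rank $r$.

\begin{thmC}\
\begin{itemize}
\item[(a)] Let $\Gamma_1$, $\Gamma_2$ be finitely generated non-amenable groups,
each having a non-trivial finite quotient. Then $\SWf(\Gamma_1\times\Gamma_2)$ is
not the Poulsen simplex.
\item[(b)] The simplex $\SWf(F_2\times F_2)$ is neither Poulsen nor Bauer.
\end{itemize}
\end{thmC}

The group $F_2\times F_2$ has the Haagerup property, so this failure is not
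caused by an infinite subgroup with relative property (T). As in Theorem~B, it
comes from two commuting subgroups, each of which controls the other through a
spectral gap. This way of using commutation goes back to Popa \cite{Pop08}.

Three further sections follow. Section~2 contains preliminary material.
Section~3 constructs the barriers used for Theorems~A and B. Section~4 contains
the proofs of the three theorems.

\section{Preliminaries}
We fix notation in Section~\ref{notation} and recall consequences of property
(T) in Section~\ref{T-sec}. In Section~\ref{cont-sec} we prove fact (2).
Sections~\ref{index-sec} and \ref{compress-sec} will allow us to pass from a large
alphabet to $\two$. In Section~\ref{center-sec} we describe Kazhdan groups with a
prescribed central subgroup.

\subsection{Basic terms and notation}\label{notation}
An {\it action} is a measure preserving action on a standard probability space,
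and {\it free} means essentially free. The group $\Gamma$ acts on $K^\Gamma$ by
$(\gamma x)(g)=x(g\gamma)$. For an action on $(X,\mu)$ and a measurable map
$f\colon X\to K$, the map $x\mapsto(f(gx))_{g\in\Gamma}$ is equivariant. The image
of $\mu$ under it is called the {\it law} of $f$. The law is ergodic if the action
is. We shall often use that the product of an ergodic action with a Bernoulli
shift is ergodic. A {\it $CO$-measure} is the uniform measure on a finite orbit in
$K^\Gamma$.

Let $\Bbbk$ be the field with two elements. For $b\in\Bbbk^D$, let
$|b|\in[0,1]$ be the proportion of non-zero coordinates of $b$. For
$\nu,\eta\in M(\Gamma,\Bbbk^D)$ put
\[\bar d(\nu,\eta)=\min_J\int|x(e)-y(e)|\dd J(x,y),\]
where $J$ runs over the joinings of $\nu$ and $\eta$. This is a metric, and it is
weak* lower semicontinuous. If $\nu$ and $\eta$ are ergodic, then by the ergodic
decomposition the minimum is attained at an ergodic joining.

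\subsection{Property (T)}\label{T-sec}
We refer to \cite{BHV08} for standard facts. A Kazhdan group $\Gamma$ has a finite
symmetric generating set $S$ and a constant $\kappa\geq1$ with the following
property. For every unitary representation $\pi$ and every vector $v$,
\begin{equation}\label{T}
\max\Big\{\|v-Pv\|,\ \sup_{\gamma\in\Gamma}\|\pi(\gamma)v-v\|\Big\}
\leq\kappa\max_{s\in S}\|\pi(s)v-v\|,
\end{equation}
where $P$ is the projection onto the invariant vectors. Property (T) passes to
quotients, finite products and subgroups of finite index. Infinite Kazhdan groups
are non-amenable.

\begin{thm}[\cite{GW97}]\label{GW}
If $\Gamma$ is a Kazhdan group, then $\Me(\Gamma,K)$ is compact for every compact
metrizable space $K$.
\end{thm}

\begin{lemma}\label{mixing}
Let $\Gamma$ be a Kazhdan group and let $\lambda>0$. There exist arbitrarily large
$D\in\mathbb N$ and $g_1,\ldots,g_D\in\Gamma$, not necessarily distinct, such that
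for every ergodic action on $(X,\mu)$ and all measurable $A,A'\subset X$,
\[\frac1D\sum_{i=1}^D\mu(A\cap g_i^{-1}A')
\leq\mu(A)\mu(A')+\lambda\sqrt{\mu(A)\mu(A')}.\]
\end{lemma}
\begin{proof}
Let $\pi$ be the Koopman representation. By \eqref{T}, the positive operator
$(2\#S)^{-1}\sum_{s\in S}(1+\pi(s))$ has norm at most $1-(4\kappa^2\#S)^{-1}$ on
the functions of mean zero. Its $k$-th power has the form $D^{-1}\sum_i\pi(g_i)$
with $D=(2\#S)^k$, and has norm at most $\lambda$ on these functions if $k$ is
large. Apply this power to $1_A-\mu(A)$ and take the inner product with $1_{A'}$.
\end{proof}

\subsection{Distance to a $CO$-measure}\label{cont-sec}
\begin{lemma}\label{cont}
Let $\Gamma$ be a Kazhdan group and let $\eta\in M(\Gamma,\Bbbk^D)$ be a
$CO$-measure. Then $\nu\mapsto\bar d(\nu,\eta)$ is continuous on
$\Me(\Gamma,\Bbbk^D)$.
\end{lemma}
\begin{proof}
Only upper semicontinuity needs proof. Let $\nu_n\to\nu$ in
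$\Me(\Gamma,\Bbbk^D)$, and let $J$ be a joining that realizes $\bar d(\nu,\eta)$.
Let $O$ be the finite orbit carrying $\eta$. Since $J\leq\#O\cdot(\nu\times\eta)$,
we have $J=h\cdot(\nu\times\eta)$ for a bounded invariant function $h\geq0$.

Let $\varepsilon\in(0,1)$. Choose a continuous function $h'\geq0$ on
$(\Bbbk^D)^\Gamma\times O$ with $\|h-h'\|<\varepsilon$ in $L^2(\nu\times\eta)$. For
all $s\in S$ we have $\|h'\circ s-h'\|<2\varepsilon$ in $L^2(\nu\times\eta)$, and
hence also in $L^2(\nu_n\times\eta)$ for large $n$. Let $h_n\geq0$ be the
projection of $h'$ onto the invariant functions in $L^2(\nu_n\times\eta)$. Then
$\|h_n-h'\|\leq2\kappa\varepsilon$ by \eqref{T}. The numbers
\[c_n=\int h_n\dd(\nu_n\times\eta)=\int h'\dd(\nu_n\times\eta)\]
converge to a limit not smaller than $1-\varepsilon$.

The probability measure $J_n=c_n^{-1}h_n\cdot(\nu_n\times\eta)$ is invariant. Its
marginals are absolutely continuous with respect to the ergodic measures $\nu_n$
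and $\eta$, so it is a joining of them. The function $|x(e)-y(e)|$ is continuous
and takes values in $[0,1]$. Integrating it against $J_n$ gives
\[\limsup_{n\to\infty}\bar d(\nu_n,\eta)
\leq\frac{\bar d(\nu,\eta)+\varepsilon+2\kappa\varepsilon}{1-\varepsilon}.\]
Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\subsection{Subgroups of finite index}\label{index-sec}
Recall that a Hausdorff continuous image of a compact, locally connected space is
locally connected.

\begin{lemma}\label{index}
Let $\Gamma$ be an infinite Kazhdan group and let $\Lambda$ be a proper normal
subgroup of finite index. If $\Me(\Gamma,\two)$ is locally connected, then so is
$\Me(\Lambda,\Bbbk^2)$.
\end{lemma}
\begin{proof}
Put $G=\Gamma/\Lambda$. Let $E$ be the space of $\Lambda$-invariant,
$\Lambda$-ergodic measures on $\two^\Gamma$. A choice of coset representatives
identifies $E$ with $\Me(\Lambda,\two^G)$, which is compact by Theorem~\ref{GW}.
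Keeping two coordinates of $\two^G$ gives a continuous surjection
$E\to\Me(\Lambda,\Bbbk^2)$. So it is enough to show that $E$ is locally connected.

The finite group $G$ acts on $E$, and averaging over $G$ defines a continuous
surjection $p\colon E\to\Me(\Gamma,\two)$. By uniqueness of the ergodic
decomposition, the fibers of $p$ are the $G$-orbits. Hence $p$ is open and closed.

Every $\nu\in E$ has arbitrarily small open neighborhoods $W$ such that $gW=W$ if
$g\nu=\nu$, and $gW\cap W=\emptyset$ otherwise. Let $V\subset p(W)$ be a connected
open neighborhood of $p(\nu)$. Then $W'=W\cap p^{-1}(V)$ is open and closed in
$p^{-1}(V)$. Any non-empty open and closed subset of $W'$ is therefore mapped onto
$V$, and so it contains the only point $\nu$ of $W\cap G\nu$. It follows that $W'$
is connected.
\end{proof}

\subsection{Compression of the alphabet}\label{compress-sec}
We need the following strengthening of a theorem of Gaboriau and Lyons
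\cite{GL09}.

\begin{thm}[\cite{Bow19}]\label{Bowen}
Let $\Lambda$ be a countable non-amenable group. On any non-trivial Bernoulli
shift over $\Lambda$ there exists a free action of $F_2$ almost all of whose
orbits are contained in $\Lambda$-orbits.
\end{thm}

The next proof applies the Ornstein--Weiss map \cite{OW87} along these orbits, as
Seward did in \cite{Sew14}. What we need is one continuous map that serves all
measures.

\begin{lemma}\label{compress}
Let $\Lambda$ be a countable non-amenable group, $D\in\mathbb N$ and
$\varepsilon>0$. There exists a continuous equivariant map
$\Phi\colon(\Bbbk^2)^\Lambda\to(\Bbbk^D)^\Lambda$ such that for every
$\eta\in\Me(\Lambda,\Bbbk^D)$ there exists $\nu\in\Me(\Lambda,\Bbbk^2)$ with
$\bar d(\Phi_*\nu,\eta)\leq\varepsilon$.
\end{lemma}
\begin{proof}
Let $m$ be the uniform Bernoulli measure on $\Bbbk^\Lambda$. Since $F_2$ contains
$F_D$, Theorem~\ref{Bowen} gives Borel maps
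$\alpha_1,\ldots,\alpha_D\colon\Bbbk^\Lambda\to\Lambda$ such that the
transformations $\omega\mapsto\alpha_i(\omega)\omega$ generate a free action of
$F_D$ on $(\Bbbk^\Lambda,m)$. Write points of $(\Bbbk^2)^\Lambda$ as pairs
$(\omega,b)$, and put
\[f(\omega,b)=\big(b(e)+b(\alpha_i(\omega))\big)_{i=1}^D,\qquad
\Psi_\omega(b)=\big(f(g\omega,gb)\big)_{g\in\Lambda}.\]
The $i$-th coordinate of $\Psi_\omega(b)(g)$ is $b(g)+b(\alpha_i(g\omega)g)$. For
$m$-almost every $\omega$, the edges $\{g,\alpha_i(g\omega)g\}$, indexed by $g$
and $i$, are distinct and form a forest on $\Lambda$. On a forest the sums along
edges can be prescribed arbitrarily. Hence
$\Psi_\omega\colon\Bbbk^\Lambda\to(\Bbbk^D)^\Lambda$ is a continuous surjective
homomorphism.

Choose locally constant maps $\alpha_1',\ldots,\alpha_D'$ that agree with
$\alpha_1,\ldots,\alpha_D$ outside a set of $m$-measure at most $\varepsilon$.
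Define $f'$ in the same way as $f$, using $\alpha_i'$ in place of $\alpha_i$. Put
$\Phi(\omega,b)=(f'(g\omega,gb))_{g\in\Lambda}$. This map is continuous and
equivariant.

Given $\eta$, sample $(\omega,y)$ from $m\times\eta$. Then sample $b$ from the
Haar measure on the coset $\Psi_\omega^{-1}(y)$, which amounts to tossing one fair
coin for each tree. Since $\Psi_{g\omega}(gb)=g\Psi_\omega(b)$, the distribution
$\nu'$ of $(\omega,b)$ is invariant. The law of $f$ under $\nu'$ is $\eta$, and
$\nu'\{f\neq f'\}\leq\varepsilon$. As $\eta$ is ergodic, $f$ has law $\eta$ under
almost every ergodic component of $\nu'$. Some such component $\nu$ satisfies
$\nu\{f\neq f'\}\leq\varepsilon$. The joint law of $f'$ and $f$ under $\nu$ shows
that $\bar d(\Phi_*\nu,\eta)\leq\varepsilon$.
\end{proof}

\subsection{Kazhdan groups with a prescribed central subgroup}\label{center-sec}
The following construction is known; compare Cornulier \cite{Cor07}.

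\begin{lemma}\label{center}
Every countable abelian group $Z$ is a central subgroup of infinite index in some
Kazhdan group $Q$.
\end{lemma}
\begin{proof}
Let $R=\mathbb Z[t]$, and let $Q_0$ be the group of $5\times5$ matrices
\[\begin{pmatrix}1&u&z\\0&g&v\\0&0&1\end{pmatrix},\qquad
g\in\EL_3(R),\quad u^{\sf T},v\in R^3,\quad z\in R.\]
The group $\EL_3(R)$ has property (T) \cite{EJ10}, and the pair
$(\EL_2(R)\ltimes R^2,R^2)$ has relative property (T) \cite{Sha99}. Each of the
six elementary subgroups $e_{1j}(R)$, $e_{j5}(R)$, $2\leq j\leq4$, lies in the
normal subgroup $R^2$ of a copy of $\EL_2(R)\ltimes R^2$ in $Q_0$. So any unitary
representation of $Q_0$ with almost invariant vectors has a unit vector that is
moved by at most $1/20$ by $\EL_3(R)$ and by these six subgroups.

Since $e_{15}(z)=[e_{12}(z),e_{25}(1)]$, every element of $Q_0$ is a product of
eleven elements of these seven subgroups. Thus the vector is moved by at most
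$11/20$ by all of $Q_0$, and there is a non-zero invariant vector. Hence $Q_0$ is
a Kazhdan group.

The subgroup $e_{15}(R)$ is central, of infinite index, and free abelian of
infinite rank. Write $Z=e_{15}(R)/R_0$ and take $Q=Q_0/R_0$.
\end{proof}

\section{On barriers between ergodic measures}
In Section~\ref{precise} we state the proposition behind Theorem~A. We introduce
the code in Section~\ref{code-sec} and prove the proposition in
Section~\ref{pfprop}. In Section~\ref{square-sec} we construct the barrier used
for Theorem~B.

\subsection{A precise statement}\label{precise}
\begin{prop}[Infinitely many separated $CO$-measures]\label{barrier}
Let $\Gamma$ be a Kazhdan group with infinitely many finite quotients. There exist
$D\in\mathbb N$, $\varepsilon>0$, subsets $L\subset U$ of $\Me(\Gamma,\Bbbk^D)$
with $L$ compact and $U$ open, $CO$-measures $\eta_1,\eta_2,\ldots$, and subsets
$U_1,U_2,\ldots$ of $U$ such that:
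\begin{itemize}
\item[(a)] the sets $U_n$ are pairwise disjoint, and each is open and closed in
$U$;
\item[(b)] if $\nu\in\Me(\Gamma,\Bbbk^D)$ and $\bar d(\nu,\eta_n)\leq\varepsilon$,
then $\nu\in L\cap U_n$.
\end{itemize}
\end{prop}

\subsection{Preliminary lemmas}\label{code-sec}
Let $\Gamma$ be as in Proposition~\ref{barrier}, and put
\[\theta=\frac1{20},\qquad\lambda=\frac\theta4,\qquad\delta=\frac{\theta^2}4.\]
The binary entropy of $\theta$ is less than $1/3$. By the Gilbert--Varshamov bound
\cite{MS77}, for every large $D$ there exists a subspace $C\subset\Bbbk^D$ with
\[\dim C\geq\frac{2D}3\quad\text{and}\quad|b|\geq\theta\ \text{ for all }
b\in C\setminus\{0\}.\]
Fix such $D$ and $C$, together with $g_1,\ldots,g_D$ as in Lemma~\ref{mixing}.

For an action on $(X,\mu)$ and a measurable map
$f=(f_1,\ldots,f_D)\colon X\to\Bbbk^D$, put
\[f^*(x)=\big(f_i(g_i^{-1}x)\big)_{i=1}^D.\]
One may view $f_i(x)$ as a bit written on an edge from a left copy of $x$ to a
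right copy of $g_ix$. Then $f$ and $f^*$ list the bits seen at left and right
vertices. Define the {\it weight} and the {\it defect} of $f$ by
\[w(f)=\int|f|\dd\mu=\int|f^*|\dd\mu,\qquad
\Delta(f)=\mu\{f\notin C\}+\mu\{f^*\notin C\}.\]

\begin{lemma}\label{confine}
If the action is ergodic and $w(f)\leq\delta$, then $w(f)\leq2\Delta(f)$.
\end{lemma}
\begin{proof}
Write $w=w(f)$, $A=\{|f|\geq\theta\}$ and $A^*=\{|f^*|\geq\theta\}$. Both sets have
measure at most $w/\theta$. If $f_i(x)=1$, then $f_i^*(g_ix)=1$, and one of the
following holds: $x\in A\cap g_i^{-1}A^*$; $x\notin A$; $g_ix\notin A^*$.
Therefore
\[w\leq\frac1D\sum_{i=1}^D\mu(A\cap g_i^{-1}A^*)
+\int_{X\setminus A}|f|\dd\mu+\int_{X\setminus A^*}|f^*|\dd\mu.\]
A vector $b$ with $0<|b|<\theta$ is not in $C$, so the two integrals add up to at
most $\Delta(f)$. Lemma~\ref{mixing} now gives
\[w\leq\frac{w^2}{\theta^2}+\frac{\lambda w}{\theta}+\Delta(f)
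\leq\frac w2+\Delta(f).\qedhere\]
\end{proof}

For $\nu\in M(\Gamma,\Bbbk^D)$, let $\Delta(\nu)$ be the defect of the map
$x\mapsto x(e)$ under $\nu$. It is the integral of a locally constant function,
and so it depends continuously on $\nu$.

\begin{lemma}\label{periodic}
There exist infinitely many $CO$-measures $\eta\in M(\Gamma,\Bbbk^D)$ with
$\Delta(\eta)=0$.
\end{lemma}
\begin{proof}
Let $\Gamma$ act by left translation on a finite quotient $G$. The maps
$f\colon G\to\Bbbk^D$ form a vector space of dimension $D\#G$. The requirement
$\Delta(f)=0$ consists of at most $2\#G\cdot D/3$ linear equations. Hence it has
at least $2^{D\#G/3}$ solutions. Distinct solutions lift to distinct points of
$(\Bbbk^D)^\Gamma$ with finite orbits, and the $CO$-measures on these orbits have
defect zero. Since $\Gamma$ is finitely generated and has infinitely many finite
quotients, $\#G$ can be arbitrarily large. So there are infinitely many such
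points, and therefore infinitely many such orbits.
\end{proof}

\subsection{Proof of Proposition~\ref{barrier}}\label{pfprop}
Let $\eta_1,\eta_2,\ldots$ be distinct $CO$-measures of defect zero. We first show
that for every ergodic $\nu$,
\begin{equation}\label{gap}
\bar d(\nu,\eta_n)\leq\delta\quad\Longrightarrow\quad
\bar d(\nu,\eta_n)\leq2\Delta(\nu).
\end{equation}
Take an ergodic joining that realizes $\bar d(\nu,\eta_n)$, and put
$f(x,y)=x(e)-y(e)$. Then $w(f)=\bar d(\nu,\eta_n)$. Since $C$ is a subspace and
$\Delta(\eta_n)=0$, we have $\Delta(f)=\Delta(\nu)$. So \eqref{gap} follows from
Lemma~\ref{confine}.

Define subsets of $\Me(\Gamma,\Bbbk^D)$ by
\[U=\{\Delta<\delta/8\},\quad L=\{\Delta\leq\delta/16\},\quad
U_n=\{\nu\in U\colon\bar d(\nu,\eta_n)<\delta/2\}.\]
Then $U$ is open, and $L$ is compact by Theorem~\ref{GW}. By \eqref{gap} we also
have $U_n=\{\nu\in U\colon\bar d(\nu,\eta_n)\leq\delta\}$. Hence $U_n$ is open and
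closed in $U$ by Lemma~\ref{cont}. If $U_m$ meets $U_n$, then
$\bar d(\eta_m,\eta_n)<\delta$. In that case \eqref{gap} gives
$\bar d(\eta_m,\eta_n)=0$, and so $m=n$. This proves (a).

For the map $f$ above, each of the sets $\{f\neq0\}$ and $\{f^*\neq0\}$ has
measure at most $Dw(f)$. It follows that $\Delta(\nu)\leq2D\,\bar d(\nu,\eta_n)$
for every ergodic $\nu$. Thus (b) holds with $\varepsilon=\delta/(32D)$.
\qed

\subsection{Barriers from central characters}\label{square-sec}
In this subsection, $\Gamma=\Gamma_1\Gamma_2$ is the product of two commuting
Kazhdan subgroups, and $Z$ is a subgroup of $\Gamma_1\cap\Gamma_2$. Then $Z$ is
central. Let $S_1$, $S_2$ and $\kappa$ be such that \eqref{T} holds for both
subgroups. Let $\mathbb T\subset\mathbb C$ be the unit circle.

For an action of $\Gamma$ on $(X,\mu)$ and a measurable map
$F\colon X\to\mathbb T$, put $\partial_gF=(F\circ g)\overline F$ and
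\[q(F)=\max_{s\in S_1,\,t\in S_2}\|\partial_s\partial_tF-1\|_2.\]
The {\it spectral measure} of $F$ is the probability measure $\sigma_F$ on the
dual group $\widehat Z$ determined by
\[\int\chi(z)\dd\sigma_F(\chi)=\int\partial_zF\dd\mu\quad\text{for all }z\in Z.\]

\begin{lemma}\label{square}
If the action is ergodic and $q(F)\leq1/(4\kappa^2)$, then $\sigma_F$ has an atom
of mass at least $3/4$.
\end{lemma}
\begin{proof}
For $g\in\Gamma_1$ and $h\in\Gamma_2$ we have
$\partial_g\partial_hF=\partial_h\partial_gF$, and
\[\|\partial_g\partial_hF-1\|_2=\|(\partial_hF)\circ g-\partial_hF\|_2
=\|(\partial_gF)\circ h-\partial_gF\|_2.\]
Apply \eqref{T} first to $\Gamma_1$ and the vectors $\partial_tF$, $t\in S_2$, and
then to $\Gamma_2$ and the vectors $\partial_gF$, $g\in\Gamma_1$. This gives
\[\|\partial_g\partial_hF-1\|_2\leq\kappa^2q(F)\leq\frac14
\quad\text{for all }g\in\Gamma_1,\ h\in\Gamma_2.\]

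Let $z\in Z$. Taking $h=z$ and then $g=z$, we see that $\partial_zF$ is moved by
at most $1/4$ by each of $\Gamma_1$, $\Gamma_2$. So it is moved by at most $1/2$
by $\Gamma$. By ergodicity, the constant $u(z)=\int\partial_zF\dd\mu$ lies in the
closed convex hull of the orbit of $\partial_zF$. Therefore
\[1-|u(z)|^2=\|\partial_zF-u(z)\|_2^2\leq\frac14.\]
By Wiener's lemma, the averages of $|u|^2$ over a F{\o}lner sequence of $Z$
converge to $\sum_\chi\sigma_F(\{\chi\})^2$. This sum is thus at least $3/4$, and
it does not exceed the largest mass of an atom.
\end{proof}

\section{Proofs of the main results}
We prove Theorem~A in Section~\ref{pfA}, Theorem~B in Section~\ref{pfB}, and
Theorem~C in Section~\ref{pfC}.

\subsection{Proof of Theorem~A}\label{pfA}
Fix $k_0\in K$. For $\nu\in\Me(\Gamma,K)$ and $t\in[0,1]$, sample a configuration
from $\nu$ and replace each coordinate by $k_0$, independently with probability
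$t$. The resulting measure is a factor of the product of $\nu$ and a Bernoulli
shift, so it is ergodic. It depends continuously on $(\nu,t)$, equals $\nu$ at
$t=0$, and does not depend on $\nu$ at $t=1$. Hence $\Me(\Gamma,K)$ is
contractible.

We use Proposition~\ref{barrier} through the following observation.
\begin{itemize}
\item[($*$)] {\it Let $P$ be a topological space and let
$\Theta\colon P\to\Me(\Gamma,\Bbbk^D)$ be continuous. Suppose that $p_n\to p$ in
$P$ and $\bar d(\Theta(p_n),\eta_n)\leq\varepsilon$, as $n\to\infty$ along a
subsequence. Then $P$ is not locally connected at $p$.}
\end{itemize}
Indeed, $\Theta(p)\in L\subset U$. If $V\subset\Theta^{-1}(U)$ is a neighborhood
of $p$, then $\Theta(V)$ meets infinitely many of the sets $U_n$. So $V$ is not
connected.

Suppose that $\Me(\Gamma,K)$ is locally connected. Choose a continuous function
$\varphi\colon K\to[0,1]$ that takes both values $0$ and $1$. Replace each
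coordinate $x(g)$ by $1$ with probability $\varphi(x(g))$ and by $0$ otherwise,
independently. This defines a continuous surjection
$\Me(\Gamma,K)\to\Me(\Gamma,\two)$. Hence $\Me(\Gamma,\two)$ is locally connected.
By Lemma~\ref{index}, so is $\Me(\Lambda,\Bbbk^2)$, where $\Lambda$ is a proper
normal subgroup of finite index.

The group $\Lambda$ is again a Kazhdan group with infinitely many finite
quotients. Apply Proposition~\ref{barrier} to $\Lambda$, and then
Lemma~\ref{compress} with the resulting $D$ and $\varepsilon$. We obtain a
continuous equivariant map $\Phi$ and measures $\nu_n\in\Me(\Lambda,\Bbbk^2)$ with
$\bar d(\Phi_*\nu_n,\eta_n)\leq\varepsilon$. By Theorem~\ref{GW}, a subsequence of
$\{\nu_n\}$ converges in $\Me(\Lambda,\Bbbk^2)$. Now ($*$), applied to $\Lambda$
and $\Theta=\Phi_*$, gives a contradiction. This proves (a).

For (b), apply Proposition~\ref{barrier} to $\Gamma$. After passing to a
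subsequence, we may assume that $\eta_n$ converges to an ergodic measure $\eta$.
Let $m$ be the uniform Bernoulli measure on $\two^\Gamma$. We may take
\[X=(\Bbbk^D)^\Gamma\times\two^\Gamma,\qquad\mu=\eta\times m.\]
Put $\mu_n=\eta_n\times m$. The measures $\mu$, $\mu_n$ are non-atomic, and the
shift is free and ergodic for each of them. Let $a$ denote the shift action on
$(X,\mu)$.

Since $\mu_n\to\mu$, there exist isomorphisms $T_n\colon(X,\mu_n)\to(X,\mu)$ such
that $\mu(T_nA\,\triangle\,A)\to0$ for every clopen set $A$. To see this, fix a
clopen partition. Modify its cells on a set of small $\mu$-measure so that their
$\mu$-measures equal the $\mu_n$-measures of the original cells, and map each
original cell onto the modified one. Then let the partition become finer
sufficiently slowly.

Put $a_n(\gamma)=T_n\,a(\gamma)\,T_n^{-1}$. These actions are free and ergodic. For
clopen $A$ we have
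\[\mu\big(a_n(\gamma)A\,\triangle\,a(\gamma)A\big)
\leq\mu(A\,\triangle\,T_nA)
+\mu\big(T_na(\gamma)A\,\triangle\,a(\gamma)A\big)\to0,\]
so $a_n\to a$ in the weak topology. Let $f(x,\omega)=x(e)$, and let $\Theta(a')$
be the law of $f$ under an ergodic action $a'$ on $(X,\mu)$. Then $\Theta$ is
continuous. The law of $f\circ T_n^{-1}$ under $a_n$ is $\eta_n$, and
$\mu\{f\circ T_n^{-1}\neq f\}\to0$. Hence $\bar d(\Theta(a_n),\eta_n)\to0$. By
($*$), neither of the two spaces in (b) is locally connected at $a$.
\qed

\subsection{Proof of Theorem~B}\label{pfB}
Write $G=\widehat Z$ with $Z$ countable, and let $Q$ be given by
Lemma~\ref{center}. Put
\[\Gamma=(Q\times Q\times Q)/\{(z,z^{-1},e)\colon z\in Z\}.\]
Let $\Gamma_1$ be the image of the first factor, $\Gamma_2$ the image of the
product of the other two, and $H\subset\Gamma_2$ the image of the third. Then
$\Gamma$ is an infinite Kazhdan group, and we are in the setting of
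Section~\ref{square-sec}. We construct an open set $U\subset\Me(\Gamma,\two)$ and
continuous maps $\iota\colon\widehat Z\to U$ and $r\colon U\to\widehat Z$ with
$r\circ\iota={\rm id}$.

Fix representatives of the cosets of $Z$ in $Q$. For $\chi\in\widehat Z$, define a
random element $w\in\mathbb T^Q$ by taking independent uniform values at the
representatives and requiring
\[w(gz)=\chi(z)w(g)\quad\text{for all }g\in Q,\ z\in Z.\]
The distribution of $w$ does not depend on the representatives, and it is
$Q$-invariant. It is ergodic, because $Q/Z$ is infinite and so any finite set of
cosets has a translate disjoint from itself.

Let $w_1$, $w_2$ be independent copies of $w$. The formula
\[y(g_1,g_2,g_3)=w_1(g_1)w_2(g_2)\]
gives a well-defined random element $y\in\mathbb T^\Gamma$ with an invariant and
ergodic distribution. The function $F_0=y(e)$ satisfies
\begin{equation}\label{F0}
q(F_0)=0,\qquad F_0\circ z=\chi(z)F_0\ \ (z\in Z),\qquad
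F_0\circ h=F_0\ \ (h\in H).
\end{equation}

Write $y(g)=e^{2\pi ip(g)}$ with $p(g)\in[0,1)$. Given $y$, let the bits $x(g)$,
$g\in\Gamma$, be independent and equal to $1$ with probability $p(g)$. Let
$\iota(\chi)$ be the distribution of $x$. It is a factor of the product of an
ergodic action and a Bernoulli shift, so it is ergodic. For fixed values at the
representatives, $y(g)$ depends continuously on $\chi$. For each $\chi$ we have
$y(g)\neq1$ almost surely. Hence $\iota$ is continuous by dominated convergence.

Fix $n$ with $4\pi/\sqrt n<1/(4\kappa^2)$ and a subset $H_0\subset H$ with $n$
elements. Define a continuous function on $\two^\Gamma$ by
\[F(x)=\exp\Big(\frac{2\pi i}n\sum_{h\in H_0}x(h)\Big).\]
Let $U$ be the open set of those $\nu\in\Me(\Gamma,\two)$ under which
$q(F)<1/(4\kappa^2)$. For $\nu\in U$, let $r(\nu)$ be the atom of $\sigma_F$ of
mass at least $3/4$ given by Lemma~\ref{square}. It is clearly unique.

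The Fourier coefficients of $\sigma_F$ depend continuously on $\nu$, and hence so
does $\sigma_F$. If $\nu_j\to\nu$ in $U$ and $r(\nu_j)\to\chi$, then under $\nu$
every closed neighborhood of $\chi$ has $\sigma_F$-measure at least $3/4$. Thus
$r(\nu)=\chi$. Since $\widehat Z$ is compact, $r$ is continuous.

Now consider $F$ and $F_0$ on the joint space of $(x,y)$ for a given $\chi$. Since
$p(h)=p(e)$ for $h\in H$, the variance bound for independent bits gives
$\|F-F_0\|_2\leq\pi/\sqrt n$. Together with \eqref{F0} this yields
$q(F)\leq4\pi/\sqrt n$, so $\iota(\chi)\in U$. Moreover, $\sigma_F(\{\chi\})$ is
the squared norm of the projection of $F$ onto the $\chi$-eigenspace of $Z$, and
this space contains $F_0$. Therefore
\[\sigma_F(\{\chi\})\geq|\langle F,F_0\rangle|^2
\geq\Big(1-\frac{\pi^2}{2n}\Big)^2>\frac12.\]
Hence $r(\iota(\chi))=\chi$. So $\iota$ is an embedding and $\iota\circ r$ retracts
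$U$ onto its image. This proves (a).

For a set $\mathcal P$ of primes, put
$Z_{\mathcal P}=\mathbb Z[1/p\colon p\in\mathcal P]$. These groups are
torsion-free of rank one and pairwise non-isomorphic. By (a), statement (b)
follows once we show that a given compact metrizable space $E$ contains
$\widehat{Z_{\mathcal P}}$ as a neighborhood retract for only countably many
$\mathcal P$.

For a compact metrizable space $N$, let $[N,\mathbb T]$ be the group of homotopy
classes of maps $N\to\mathbb T$. It is countable, because $C(N,\mathbb T)$ is
separable and nearby maps are homotopic. It is torsion-free: if
$\varphi^k=e^{i\psi}$ with $\psi$ continuous, then $\varphi e^{-i\psi/k}$ takes
finitely many values and so is null-homotopic. Every map from a compact connected
abelian group to $\mathbb T$ is homotopic to a unique character \cite{Sch72}.
Hence $[\widehat{Z_{\mathcal P}},\mathbb T]\cong Z_{\mathcal P}$.

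Let $\mathcal N$ be the countable family of finite unions of closures of members
of a countable base of $E$. If $\widehat{Z_{\mathcal P}}$ is a neighborhood
retract of $E$, then it is a retract of some $N\in\mathcal N$. In that case
$Z_{\mathcal P}$ is isomorphic to a direct summand of $[N,\mathbb T]$. A direct
summand of rank one in a torsion-free abelian group is determined by any one of
its non-zero elements $v$: it consists of the elements that have a positive
multiple in $\mathbb Zv$. So each $N$ accounts for only countably many
$\mathcal P$. This proves the first assertion of (b). The second follows because
affine homeomorphisms preserve extreme points.
\qed

\subsection{Proof of Theorem~C}\label{pfC}
For a finite set $A$ and an action $c$, let $\SW_A(c)$ be the closed convex hull
of the laws of $A$-valued maps. It is the image of $\SW(c)$ under the map induced
by a continuous surjection $\mathcal C\to A$. So it depends continuously and
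affinely on $\SW(c)$.

Put $\Gamma=\Gamma_1\times\Gamma_2$. For $i=1,2$, let $S_i$ be a finite generating
set of $\Gamma_i$ and let $G_i$ be a non-trivial finite quotient of $\Gamma_i$. Let
$\pi_i$ be the representation of $\Gamma_i$ on the space $V_i$ of functions on
$G_i$ with sum zero. Fix a unit vector $v_i\in V_i$, and put
$A_i=\pi_i(\Gamma_i)v_i\cup\{0\}$. For an action of $\Gamma$ on $(X,\mu)$ and a
measurable map $f\colon X\to A_i$, put
\[D_f=\{f\neq0\},\qquad
\mathcal E_i(f)=\tau\sum_{s\in S_i}\|f\circ s-\pi_i(s)f\|_2^2,\]
where the constant $\tau>0$ is chosen below. Both $\mu(D_f)=\|f\|_2^2$ and
$\mathcal E_i(f)$ are continuous affine functions of the law of $f$.

Let $a$ be the Bernoulli shift of $\Gamma$ with base $[0,1]$. For this action, the
representation of $\Gamma_i$ on $L^2(X)\otimes V_i$ is the direct sum of $\pi_i$
and a subrepresentation of a multiple of the regular representation. Since $\pi_i$
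is finite dimensional without non-zero invariant vectors and $\Gamma_i$ is
non-amenable, this representation has no almost invariant vectors. So we can fix
$\tau$ such that
\begin{equation}\label{Bern}
\mu(D_f)\leq\mathcal E_i(f)\quad\text{for the action $a$ and all }
f\colon X\to A_i,\ i=1,2.
\end{equation}
Let $b$ be the product of $a$ and the translation action on $G_1\times G_2$. For
the action $b$, the map $f(x,g_1,g_2)=\pi_i(g_i)v_i$ satisfies
$\mathcal E_i(f)=0$ and $\mu(D_f)=1$. We show that no point near
\[\sigma=\tfrac12\SW(a)+\tfrac12\SW(b)\]
is extreme in $\SWf(\Gamma)$.

Put $\varepsilon=1/1000$. Let $c$ be a free action on $(X,\mu)$ with $\SW(c)$
sufficiently close to $\sigma$. Then the following hold for all $i,j\in\{1,2\}$:
\begin{itemize}
\item[(C1)] every law in $\SW_{A_i\times A_j}(c)$ of a pair $(f,f')$ satisfies
\[\mu(D_f\cup D_{f'})\leq\tfrac12+\mathcal E_i(f)+\mathcal E_j(f')+\varepsilon;\]
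\item[(C2)] some law in $\SW_{A_i}(c)$ satisfies $\mathcal E_i(f)<\varepsilon$ and
$\mu(D_f)>\frac12-\varepsilon$.
\end{itemize}
Indeed, at $\sigma$ the inequality in (C1) holds without $\varepsilon$: use
\eqref{Bern} on the half coming from $a$, and the trivial bound on the other half.
Also, $\sigma$ contains a law with $\mathcal E_i(f)=0$ and $\mu(D_f)=1/2$.

Call a map $f\colon X\to A_i$ {\it good} if it satisfies the two inequalities in
(C2). Replacing $c$ by its product with the trivial action on $[0,1]$ leaves
$\SW(c)$ unchanged, and makes finite convex combinations of laws into laws. So we
may assume that there exist good maps $f_1\colon X\to A_1$ and
$f_2\colon X\to A_2$. By (C1), any two good maps $f$, $f'$ satisfy
\begin{equation}\label{good}
\mu(D_f\,\triangle\,D_{f'})
=2\mu(D_f\cup D_{f'})-\mu(D_f)-\mu(D_{f'})\leq8\varepsilon.
\end{equation}

Write $D_i=D_{f_i}$. Since the two factors of $\Gamma$ commute, $f_1\circ t$ is
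good for {\it every} $t\in\Gamma_2$, and $f_2\circ s$ is good for {\it every}
$s\in\Gamma_1$. By \eqref{good}, each of the sets
\[t^{-1}D_1\,\triangle\,D_1,\qquad s^{-1}D_2\,\triangle\,D_2,\qquad
D_1\,\triangle\,D_2\]
has measure at most $8\varepsilon$. It follows that
$\mu(\gamma^{-1}D_1\,\triangle\,D_1)\leq32\varepsilon$ for all $\gamma\in\Gamma$.

Let $\varphi$ be the projection of $1_{D_1}$ onto the invariant functions. It lies
in the closed convex hull of the orbit of $1_{D_1}$, so
$\|\varphi-1_{D_1}\|_1\leq32\varepsilon$. The invariant set
$W=\{\varphi\geq1/2\}$ therefore satisfies
$\mu(W\,\triangle\,D_1)\leq64\varepsilon$. By (C1) with $f'=0$ we have
$|\mu(D_1)-1/2|\leq2\varepsilon$, and hence $1/3<\mu(W)<2/3$.

Now $\SW(c)$ is a proper convex combination of the classes of the free actions
$c|_W$ and $c|_{X\setminus W}$, each taken with the normalized measure. If
$\SW(c)$ were extreme, it would equal $\SW(c|_W)$. For the action $c|_W$, the map
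$f=f_1|_W$ satisfies $\mathcal E_1(f)\leq3\varepsilon$, and $D_f$ has measure at
least $1-192\varepsilon$. Then (C1) with $f'=0$ would give
$1-192\varepsilon\leq1/2+4\varepsilon$, which is false. This proves (a).

For (b), let $\Gamma_1=\Gamma_2=F_2$. It remains to show that the set of extreme
points is not closed. We use that the class of an ergodic action is extreme
\cite[Theorem~5.1, Lemma~10.2]{BT}. Let $s_1,s_2$ be free generators of
$\Gamma_1$, and let $G_1=\mathbb Z/2\mathbb Z$ be the quotient in which both are
non-trivial. Let $p'$ be the Bernoulli shift of $\Gamma_1$ with base $[0,1]$, and
let $p''$ be its product with the translation action on $G_1$. The element $s_2$
acts ergodically in each of them. Put $p=\frac12p'\oplus\frac12p''$.

Following the idea of Burton's proof for free groups \cite{Bur}, we join the two
halves on a small set. For $n\geq3$, let $T_n$ be a measure preserving involution
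that exchanges a subset of measure $1/n$ of one half with a subset of the other
half, and fixes all remaining points. Define an action $p_n$ of $\Gamma_1$ by
\[p_n(s_1)=T_n\,p(s_1),\qquad p_n(s_2)=p(s_2).\]
An invariant set of $p_n(s_2)$ is a union of halves, and neither half is invariant
under $p_n(s_1)$. So $p_n$ is ergodic.

Regard these actions as actions of $\Gamma$ in which $\Gamma_2$ acts trivially.
Then $a\times p_n$ is free and ergodic. For each $\gamma\in\Gamma$, the
transformations $(a\times p_n)(\gamma)$ and $(a\times p)(\gamma)$ differ on a set
whose measure tends to zero. Hence the laws of a map $f$ under the two actions
become close, uniformly in $f$. The extreme points $\SW(a\times p_n)$ therefore
converge to
\[\tfrac12\SW(a\times p')+\tfrac12\SW(a\times p'').\]

The restriction of $a\times p'$ to $\Gamma_1$ is isomorphic to that of $a$, both
being Bernoulli shifts with non-atomic base. So all laws in
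$\SW_{A_1}(a\times p')$ satisfy $\mu(D_f)\leq\mathcal E_1(f)$. On the other hand,
$a\times p''$ admits a map with $\mathcal E_1(f)=0$ and $\mu(D_f)=1$. The two
classes are thus distinct, and the limit is not extreme.
\qed

\end{document}
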